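\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\Hbb}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\calL}{\mathcal L}
\newcommand{\calB}{\mathcal B}
\newcommand{\calO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cur}{\mathfrak C_\eps}

\title{A Short Proof of the Eyring--Kramers Law for the\\
Third-Order Langevin Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

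\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Eyring--Kramers law of Wang and
Zhu for the hypoelliptic third-order Langevin diffusion in a double-well
potential. Instead of capacities and committors, we study the mean time spent
in the starting well before the transition. This function is maximal in the
well, one Lyapunov function shows that it is almost constant there, and one
test function at the saddle identifies the constant. The degeneracy of the
noise is handled by a Girsanov comparison with twice-integrated Brownian
motion. The proof uses no hypoelliptic regularity theory, Malliavin calculus,
or large deviations. It also replaces the growth conditions on the potential
by confinement and finiteness of the Gibbs measure, and it bounds the relative
error at temperature $\eps$ by $\calO(\sqrt\eps\log^3(1/\eps))$.
\end{abstract}

\tableofcontents

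\section{Introduction}

Langevin diffusions are used to sample from a Gibbs density proportional to
$e^{-U/\eps}$ and, at small temperature $\eps$, to minimize the potential
$U:\R^d\to\R$. If $U$ has several wells, their efficiency is limited by the
time needed to pass from one well to another. The Eyring--Kramers law
\cite{Kramers} gives the mean of this time to leading order, including the
constant in front of the Arrhenius exponential.

For the reversible overdamped diffusion, Bovier, Eckhoff, Gayrard, and Klein
\cite{BEGK} derived the law from sharp estimates of capacities. Their method
was extended to non-reversible elliptic diffusions with a Gibbs invariant
measure by Landim, Mariani, and Seo \cite{LMaS} and by Lee and Seo \cite{LS1},
and recently to a non-Gibbsian class by Nectoux \cite{Nectoux}. When the noise
is degenerate, even the definition of the capacity is delicate. Lee, Ramil,
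and Seo \cite{LRS} overcame this for the underdamped diffusion by means of a
weak equilibrium measure. Spectral versions of the law for degenerate
operators are proved in \cite{BLM}.

This paper concerns the \emph{third-order Langevin diffusion}
$Z_t=(\theta_t,p_t,r_t)\in\R^{3d}$ of \cite{Mou},
\begin{equation}\label{eq:sde}
\begin{cases}
d\theta_t=p_t\,dt,\\
dp_t=-L^{-1}\nabla U(\theta_t)\,dt+\gamma r_t\,dt,\\
dr_t=-\gamma p_t\,dt-\gamma r_t\,dt+\sqrt{2\gamma\eps/L}\,dB_t,
\end{cases}
\end{equation}
where $L,\gamma>0$ and $B$ is a standard Brownian motion in $\R^d$. Let $U$
have two local minima $m,s$ separated by a saddle $\sigma$. Write
$H_m=\nabla^2U(m)$ and $H_\sigma=\nabla^2U(\sigma)$, and let
$-\lambda_\sigma$ be the negative eigenvalue of $H_\sigma$. Wang and Zhu
\cite[Theorem~2.7]{WZ} proved that the mean time to go from $(m,0,0)$ to the
ball of radius $\eps$ around $(s,0,0)$ is asymptotic to
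\begin{equation}\label{eq:T}
T_\eps:=\frac{2\pi}{\mu_\sigma}\sqrt{\frac{-\det H_\sigma}{\det H_m}}\,
\exp\!\left(\frac{U(\sigma)-U(m)}{\eps}\right),
\end{equation}
where $\mu_\sigma$ is the positive root of
\begin{equation}\label{eq:cubic}
\mu^3+\gamma\mu^2+\Big(\gamma^2-\frac{\lambda_\sigma}{L}\Big)\mu
-\frac{\gamma\lambda_\sigma}{L}=0 .
\end{equation}
Theirs is the only proof we know. It follows the plan of \cite{LRS} and relies
on the weak-capacity theory of the companion paper \cite{HLWZ}. We give a
different proof, which uses no result of these three papers.

\subsubsection*{Reduction strategy}
Divide phase space into a neighborhood $K_m$ of the first minimum, a
neighborhood $K_s$ of the second, and a high-energy region $K_\infty$. Let
$u_m,u_s,u_\infty$ be the mean times spent in these sets before the target is
hit, as functions of the starting point. Their sum is the mean transition
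time. The advantage of $u_m$ over the sum is that its supremum $M$ over the
whole space equals its supremum over $K_m$. Thus nothing needs to be known
about the dynamics at high energies.

Let $\pi_\eps$ be the Gibbs measure and $\calL_\eps^*$ the adjoint generator.
If $f=1$ on $K_m$ and $f=0$ on $K_s$, time reversal gives
\begin{equation}\label{eq:idea}
\pi_\eps(K_m)=\int u_m\,(-\calL_\eps^*f)\,d\pi_\eps .
\end{equation}
We choose $f$ so that $(-\calL_\eps^*f)\,\pi_\eps$ is, up to a small error, a
source in the first well minus a sink in the second, both of explicit mass
$\Cur$. A flatness estimate gives $u_m\approx M$ on the source and
$u_m\approx0$ on the sink. Hence $M\approx\pi_\eps(K_m)/\Cur\approx T_\eps$.
The same flatness estimate shows that $u_s$ is negligible. Time reversal and a
mean value inequality do so for $u_\infty$. In the proof we discount time at a
small rate, so that all these functions are bounded from the outset.

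\subsubsection*{Contributions}
\begin{itemize}
\item The weak equilibrium measure, and the elliptic regularization behind it,
are replaced by one duality identity (Proposition~\ref{prop:duality}).
\item Committor localization and intrawell flatness are replaced by a single
estimate (Proposition~\ref{prop:flat}). In \cite{WZ} these two steps need
Malliavin density bounds, Freidlin--Wentzell estimates, and a uniform
hypoelliptic Harnack inequality.
\item The saddle estimate is one Gaussian integral
(Proposition~\ref{prop:saddle}), without side layers or surface currents.
\item The hypotheses are weaker and the error term is explicit.
\end{itemize}
We use only textbook tools: It\^o's formula, the strong Markov property,
Girsanov's theorem, Liouville's theorem on volume-preserving flows, the Morse
lemma, and Laplace's method.

\subsubsection*{Relation to earlier methods}
The closest method is the Poisson-equation and resolvent approach to
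metastability of \cite{ET,RS,LMcS,LS2}. There one shows that a solution is
almost constant in each well and finds the constants with a test function. For
exit problems, testing against an adjoint solution goes back to \cite{MS} and
flatness (``leveling'') estimates to \cite{Day}; see also \cite{LMN}. The
error-function profile at the saddle is due to Kramers, its truncated form is
the quasimode of \cite{LM,BLM}, and the vector $\ell$ below is that of
\cite{WZ} up to scaling and a momentum flip. Cross terms in a Lyapunov
function are the usual device of hypocoercivity \cite{Villani}. Time reversal
by Girsanov's theorem is well known in statistical mechanics, see for instance
\cite{MNV}. The median and absorption arguments below come from elliptic
regularity theory \cite[Chapter~9]{GT}. What we add is a way to combine these
ideas for \eqref{eq:sde} that requires no regularity of the functions involved
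and no estimate at infinity.

\subsubsection*{Organization}
Section~\ref{sec:main} states the theorem and the resolvent identities.
Section~\ref{sec:saddle} constructs the test function. Section~\ref{sec:well}
proves the flatness estimate and the theorem, and Section~\ref{sec:conclude}
concludes. The two applications of Girsanov's theorem are in
Appendices~\ref{app:reversal} and~\ref{app:local}.

\section{Setting, Main Result, and Resolvent Framework}\label{sec:main}

\subsection{Assumptions}

\begin{assumption}[Double-well geometry]\label{ass:well}
The potential $U\in C^\infty(\R^d)$ is a Morse function whose only local
minima are $m$ and $s$. There is a critical point $\sigma$ of index one such
that $h:=U(\sigma)>\max\{U(m),U(s)\}$, and $h$ is the infimum, over continuous
paths from $m$ to $s$, of the maximum of $U$ along the path. For
$i\in\{m,s\}$, let $\Omega_i$ be the component of $\{U<h\}$ containing $i$.
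The critical points of $U$ in $\overline\Omega_i$ are exactly $i$ and
$\sigma$.
\end{assumption}

\begin{assumption}[Confinement]\label{ass:conf}
The potential is non-negative, its sublevel sets are compact, and
$\int e^{-U/\eps_0}\,d\theta<\infty$ for some $\eps_0>0$.
\end{assumption}

\begin{remark}\label{rem:hyp}
Assumption~\ref{ass:well} restates \cite[Assumption~2.1]{WZ}.
Assumption~\ref{ass:conf} follows from \cite[Assumption~2.2]{WZ}, which
includes $U\ge0$ and $\theta\cdot\nabla U\ge c_0|\theta|^2$ for
$|\theta|\ge R_0$. Indeed, integration along rays gives
$U\ge c_0(|\theta|^2-R_0^2)/2$. The other growth conditions of \cite{WZ} are
not needed.
\end{remark}

\subsection{Main Result}

Put $x_m=(m,0,0)$, $x_s=(s,0,0)$, and $z_\sigma=(\sigma,0,0)$. Write $B(x,a)$
for an open Euclidean ball and $\tau_D=\inf\{t\ge0:Z_t\in D\}$. Equation
\eqref{eq:cubic} is equivalent, for $\mu>0$, to
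$\mu^2+\gamma^2\mu/(\mu+\gamma)=\lambda_\sigma/L$. The left side increases
from $0$ to $\infty$, so $\mu_\sigma$ exists and is unique.

\begin{theorem}[Eyring--Kramers law]\label{thm:EK}
Let Assumptions~\ref{ass:well} and~\ref{ass:conf} hold. Let
$S_\eps=B(x_s,\varrho_\eps)$, where $\varrho_\eps\to0$ and
$\varrho_\eps\ge\eps^N$ for some fixed $N\ge1$. Then, as $\eps\downarrow0$,
\[
\E_{x_m}[\tau_{S_\eps}]
=\Big[1+\calO\big(\sqrt\eps\,\log^3(1/\eps)\big)\Big]
\frac{2\pi}{\mu_\sigma}\sqrt{\frac{-\det H_\sigma}{\det H_m}}\,
\exp\!\left(\frac{U(\sigma)-U(m)}{\eps}\right).
\]
\end{theorem}

The proof is in Subsection~\ref{sec:proof}. By Remark~\ref{rem:hyp}, the case
$\varrho_\eps=\eps$ contains \cite[Theorem~2.7]{WZ}. Either well may be the
deeper one.

\subsection{Notation and Conventions}

Replacing $(U,\eps,N)$ by $(U/L,\eps/L,N+1)$ turns \eqref{eq:sde} into the
same equation with $L=1$. It preserves the hypotheses, $\mu_\sigma$, and
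$T_\eps$. \emph{We therefore take $L=1$.} Throughout, $\eps$ is small,
$i\in\{m,s\}$, $\mu=\mu_\sigma$, $\tau=\tau_{S_\eps}$, and
\[
R:=\log(1/\eps).
\]
Positive constants $c,C$ may vary but do not depend on $\eps$. The Lebesgue
measure of a set $E$ is $|E|$. For $z=(\theta,p,r)$, define
\[
H(z)=U(\theta)+\tfrac12|p|^2+\tfrac12|r|^2,\qquad
\pi_\eps(dz)=e^{-H(z)/\eps}\,dz,\qquad
\Theta z=(\theta,-p,r).
\]
The finite measure $\pi_\eps$ is not normalized. The generator and its
conjugate $\calL_\eps^*f:=(\calL_\eps(f\circ\Theta))\circ\Theta$ are
\begin{align*}
\calL_\eps&=b\cdot\nabla+\gamma\eps\Delta_r,
& b&=(p,\ \gamma r-\nabla U,\ -\gamma p-\gamma r),\\
\calL_\eps^*&=b^*\cdot\nabla+\gamma\eps\Delta_r,
& b^*&=(-p,\ \nabla U-\gamma r,\ \gamma p-\gamma r).
\end{align*}
Since $\calL_\eps H\le\gamma\eps d$ and $H$ has compact sublevel sets, $Z$
does not explode. Set $W_i=\{z:H(z)<h,\ \theta\in\Omega_i\}$.

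\begin{lemma}[Sublevel geometry]\label{lem:geometry}
The set $\{H<h\}$ is the disjoint union of $W_m$ and $W_s$. Moreover,
\[
\{H\le h\}=\overline W_m\cup\overline W_s,\qquad
\overline W_m\cap\overline W_s=\{z_\sigma\}.
\]
The critical points of $H$ in $\overline W_i$ are $x_i$ and $z_\sigma$, and
$x_i$ is the unique minimizer of $H$ on $\overline W_i$.
\end{lemma}

\begin{proof}
No path joins $m$ to $s$ in $\{U<h\}$, and each component of this bounded set
contains a local minimum of $U$. This proves the first claim. The critical
points of $H$ are the points $(\theta,0,0)$ with $\nabla U(\theta)=0$, which
gives the last two claims. A point of $\{H=h\}$ outside
$\overline W_m\cup\overline W_s$ would be a third local minimum of $H$.
Finally, a regular point of $\{H=h\}$ has a neighborhood in which $\{H<h\}$ is
connected, so it cannot belong to both closures.
\end{proof}

Fix $h_1$ with $\max\{U(m),U(s)\}<h_1<h$, and partition $\R^{3d}$ into the
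$\Theta$-invariant sets
\[
K_m=W_m\cap\{H\le h_1\},\qquad K_s=W_s\cap\{H\le h_1\},\qquad
K_\infty=\{H>h_1\}.
\]
Each $K_i$ is a compact neighborhood of $x_i$. Laplace's method and
Assumption~\ref{ass:conf} give
\begin{equation}\label{eq:laplace}
\pi_\eps(K_m)=[1+\calO(\sqrt\eps)]\frac{(2\pi\eps)^{3d/2}}{\sqrt{\det H_m}}
e^{-U(m)/\eps},\qquad
\pi_\eps(K_\infty)\le Ce^{-h_1/\eps}\le\eps\,\pi_\eps(K_m).
\end{equation}
Consequently,
\begin{equation}\label{eq:current}
\frac{\pi_\eps(K_m)}{\Cur}=[1+\calO(\sqrt\eps)]\,T_\eps,
\qquad\text{where}\quad
\Cur:=\frac{\mu}{2\pi}\frac{(2\pi\eps)^{3d/2}}{\sqrt{-\det H_\sigma}}
e^{-h/\eps}.
\end{equation}

\subsection{Resolvent Identities}

For a discount rate $\alpha>0$ and a bounded Borel function $\phi$, let
\[
G\phi(z)=\E_z\int_0^\tau e^{-\alpha t}\phi(Z_t)\,dt .
\]
No constant below, and no smallness condition on $\eps$, depends on $\alpha$.

\begin{lemma}[Markov inequalities]\label{lem:markov}
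Let $0\le\phi\le1$ and $u=G\phi$. Then $0\le u\le1/\alpha$ and $u=0$ on
$S_\eps$. Let $\zeta$ be a stopping time.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\zeta$ is integrable, then $u(z)\le\E_z[u(Z_\zeta)+\zeta]$. If in
addition $\zeta\le\tau$, then $u(z)\ge\E_z[u(Z_\zeta)-\zeta]$.
\item If $\phi(Z_t)=0$ for all $t<\zeta$, then
$u(z)\le\E_z[u(Z_\zeta);\zeta<\infty]$. In particular, if $\phi=\one_K$ with
$K$ closed, then $\sup_{\R^{3d}}u=\sup_Ku$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the strong Markov property,
\[
u(z)=\E_z\int_0^{\zeta\wedge\tau}e^{-\alpha t}\phi(Z_t)\,dt
+\E_z\big[e^{-\alpha\zeta}u(Z_\zeta);\ \zeta\le\tau,\ \zeta<\infty\big].
\]
The upper bounds follow at once; take $\zeta=\tau_K$ for the last claim. For
the lower bound, use $(1-e^{-\alpha\zeta})u\le\alpha\zeta u\le\zeta$.
\end{proof}

\begin{proposition}[Duality]\label{prop:duality}
For bounded Borel functions $\phi$ and $\psi$,
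\begin{equation}\label{eq:duality}
\int\psi\,G\phi\,d\pi_\eps=\int(\phi\circ\Theta)\,G(\psi\circ\Theta)\,d\pi_\eps .
\end{equation}
If $f\in C_c^\infty(\R^{3d})$ vanishes on $S_\eps$, then
\begin{equation}\label{eq:test}
\int (G\phi)\,(\alpha-\calL_\eps^*)f\,d\pi_\eps=\int\phi f\,d\pi_\eps .
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{app:reversal}.

\section{Saddle Current Asymptotic}\label{sec:saddle}

\subsection{Linear Saddle Reduction}

Let $\Hbb=\nabla^2H(z_\sigma)=\operatorname{diag}(H_\sigma,I_d,I_d)$, and let
$\mathsf A$ be the Jacobian matrix of $b^*$ at $z_\sigma$.

\begin{lemma}[Saddle coordinates]\label{lem:linear}
There are a vector $\ell=(\ell_\theta,\ell_p,\ell_r)$ and linear coordinates
$y\mapsto(q,\xi)\in\R\times\R^{3d-1}$ on $\R^{3d}$, with $q=\ell\cdot y$, such
that
\[
\ell\cdot\mathsf Ay=\mu q,\qquad \gamma|\ell_r|^2=\mu,\qquad
y\cdot\Hbb y=-q^2+|\xi|^2,\qquad
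dy=\frac{dq\,d\xi}{\sqrt{-\det H_\sigma}}.
\]
Moreover, near $z_\sigma$, the function $\Lambda(z):=\ell\cdot(z-z_\sigma)$ is
positive on $\overline W_m\setminus\{z_\sigma\}$ and negative on
$\overline W_s\setminus\{z_\sigma\}$.
\end{lemma}

\begin{proof}
Let $e$ be a unit vector with $H_\sigma e=-\lambda_\sigma e$, and put
$\beta=\gamma/(\mu+\gamma)$. Then $\gamma(1-\beta)=\mu\beta$, and
\eqref{eq:cubic} reads $\lambda_\sigma/\mu=\mu+\gamma\beta$. For
$\ell_0=(\lambda_\sigma e/\mu,\,-e,\,\beta e)$ and $y=(y_\theta,y_p,y_r)$,
these two relations give
\begin{align*}
\ell_0\cdot\mathsf Ay
&=\lambda_\sigma\,e\cdot y_\theta-(\lambda_\sigma/\mu-\gamma\beta)\,e\cdot y_p
+\gamma(1-\beta)\,e\cdot y_r=\mu\,\ell_0\cdot y,\\
\ell_0\cdot\Hbb^{-1}\ell_0
&=-\lambda_\sigma/\mu^2+1+\beta^2=-\gamma\beta^2/\mu .
\end{align*}
Set $\ell=\beta^{-1}\sqrt{\mu/\gamma}\,\ell_0$ and $k=-\Hbb^{-1}\ell$. The
first two identities of the lemma hold, $\ell\cdot k=1$, and
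$k\cdot\Hbb k=-1$. The hyperplane $\ell^\perp$ is the $\Hbb$-orthogonal
complement of $k$. Since $\Hbb$ is invertible with exactly one negative
eigenvalue, it is positive definite on $\ell^\perp$. Take coordinates in the
basis formed by $k$ and an $\Hbb$-orthonormal basis of $\ell^\perp$. This gives
the third identity, and the fourth follows by taking determinants.

By the Morse lemma, $z_\sigma$ has arbitrarily small neighborhoods in which
$\{H\le h\}\setminus\{z_\sigma\}$ has exactly two components. By
Lemma~\ref{lem:geometry}, one is the part in $\overline W_m$ and the other is
the part in $\overline W_s$. On the hyperplane $\{\Lambda=0\}$, the point
$z_\sigma$ is a strict local minimum of $H$. Hence $\Lambda$ has a constant
non-zero sign on each component. Both signs occur, because
$H(z_\sigma\pm tk)<h$ for small $t>0$. Replace $e$ by $-e$ if necessary.
\end{proof}

We keep the notation $k$ for the vector with coordinates $(q,\xi)=(1,0)$.

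\subsection{Test Function and Gaussian Saddle Current}

Write $z=z_\sigma+\sqrt\eps\,y$, and let $(q,\xi)$ be the coordinates of $y$.
The source and the sink will be carried by
\[
P_m=\{z:\ R\le q\le2R,\ |\xi|\le R^{2/3}\},\qquad
P_s=\{z:\ R\le -q\le2R,\ |\xi|\le R^{2/3}\}.
\]

\begin{proposition}[Source and sink]\label{prop:saddle}
There are $f\in C_c^\infty(\R^{3d};[0,1])$, with $f=1$ on $K_m$ and $f=0$ on
$K_s$, and probability measures $\nu_m$ on $P_m$ and $\nu_s$ on $P_s$, such
that, in total variation norm,
\[
\big\|\Cur^{-1}(-\calL_\eps^*f)\,\pi_\eps-(\nu_m-\nu_s)\big\|
\le C\sqrt\eps\,R^3 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: construction.}
Fix a small $r_0>0$ such that the signs in Lemma~\ref{lem:linear} hold on
$B(z_\sigma,2r_0)$, and put $\calB_\sigma=B(z_\sigma,r_0)$. The compact sets
$\overline W_m\setminus\calB_\sigma$ and $\overline W_s\setminus\calB_\sigma$
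are disjoint, so some smooth function equals $1$ on the first and $-1$ on the
second. Take its convex combination with $\Lambda$, where the weight of
$\Lambda$ is smooth, equals $1$ on $\calB_\sigma$, and is supported in
$B(z_\sigma,2r_0)$. We obtain a smooth function $\widetilde\Lambda$ that equals
$\Lambda$ on $\calB_\sigma$, is positive on
$\overline W_m\setminus\{z_\sigma\}$, and is negative on
$\overline W_s\setminus\{z_\sigma\}$. The open set
$\calB_\sigma\cup\{\widetilde\Lambda\ne0\}$ contains $\{H\le h\}$. Fix a smooth
$\chi$ with values in $[0,1]$, compactly supported in this open set and equal
to $1$ near $\{H\le h\}$.

Let $\eta$ be smooth, even, non-increasing on $[0,\infty)$, equal to $1$ on
$[-1,1]$, and zero outside $[-2,2]$. Define
\[
\Phi(q)=\frac1{c_R}\int_{-\infty}^qe^{-x^2/2}\eta(x/R)\,dx,\qquad
j=\Phi\big(\widetilde\Lambda/\sqrt\eps\big),\qquad f=\chi j,
\]
where $c_R=\sqrt{2\pi}\,[1+\calO(\eps)]$ is chosen so that $\Phi(\infty)=1$.
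Thus $\Phi=0$ on $(-\infty,-2R]$ and $\Phi=1$ on $[2R,\infty)$. Since
$R\sqrt\eps\to0$, we have $f=1$ on $K_m$ and $f=0$ on $K_s$. For the same
reason, $j$ is locally constant near the compact set
$\operatorname{supp}\chi\setminus\calB_\sigma$, on which
$\widetilde\Lambda\neq0$.

\emph{Step 2: the cutoff terms.}
The difference
$\calL_\eps^*f-\chi\calL_\eps^*j
=j\calL_\eps^*\chi+2\gamma\eps\nabla_r\chi\cdot\nabla_rj$
is bounded uniformly in $\eps$. It is supported in a fixed compact set on which
$H\ge h+c$. Its $L^1(\pi_\eps)$-norm is therefore at most
$Ce^{-(h+c)/\eps}\le\eps\,\Cur$.

\emph{Step 3: the main term.}
The function $\chi\calL_\eps^*j$ vanishes outside
$\calB_\sigma\cap\{|q|\le2R\}$. On this set,
$b^*(z)=\sqrt\eps\,\mathsf Ay+\calO(\eps|y|^2)$, so Lemma~\ref{lem:linear}
gives
\[
\calL_\eps^*j=\mu(\Phi''+q\Phi')+\calO(\sqrt\eps\,|y|^2)\,\Phi'
=\frac{\mu e^{-q^2/2}}{c_R}
\left[\frac{\eta'(q/R)}{R}+\calO(\sqrt\eps\,|y|^2)\right].
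\]
By Lemma~\ref{lem:linear} and \eqref{eq:current},
\[
\Cur^{-1}\pi_\eps(dz)=\mu^{-1}(2\pi)^{1-3d/2}e^{-(H-h)/\eps}\,dq\,d\xi .
\]
Let $\varphi$ be the standard Gaussian density on $\R^{3d-1}$, and define
$\omega$ by $(H-h)/\eps=(|\xi|^2-q^2)/2+\omega$. The factors $e^{\pm q^2/2}$
cancel, and on the slab $|q|\le2R$ the density of
$\Cur^{-1}(-\chi\calL_\eps^*j)\pi_\eps$ with respect to $dq\,d\xi$ is
\begin{equation}\label{eq:density}
\chi\one_{\calB_\sigma}\,\frac{\sqrt{2\pi}}{c_R}
\left[-\frac{\eta'(q/R)}{R}+\calO(\sqrt\eps\,|y|^2)\right]
e^{-\omega}\varphi(\xi).
\end{equation}
On the part of the slab inside $\calB_\sigma$, Taylor's formula gives
\[
|\omega|\le C\sqrt\eps\,|y|^3\le C\sqrt\eps\,R^3+Cr_0|\xi|^2\le1+|\xi|^2/4,
\]
provided $r_0$ was chosen small enough. On the whole slab,
$1-\chi\one_{\calB_\sigma}=\calO(\sqrt\eps\,|y|)$ and $|y|\le CR(1+|\xi|)$.
Using $|e^{-\omega}-1|\le|\omega|e^{|\omega|}$, we see that \eqref{eq:density}
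equals
\[
-\frac{\eta'(q/R)}{R}\,\varphi(\xi)
+\calO\Big(\sqrt\eps\,R^2(1+|\xi|)^3e^{-|\xi|^2/4}\Big).
\]
The error integrates over the slab to $\calO(\sqrt\eps R^3)$. The first term is
a probability density on $\{R\le q\le2R\}$ minus a probability density on
$\{R\le-q\le2R\}$. Let $\nu_m$ and $\nu_s$ be these two laws conditioned on
$|\xi|\le R^{2/3}$. The conditioning changes them by
$\calO(e^{-R^{4/3}/4})=\calO(\eps)$ in total variation.
\end{proof}

\section{Well Asymptotics and Proof of the Main Theorem}\label{sec:well}

\subsection{Lyapunov Function and Local Estimates}

The noiseless flow dissipates $H$ only through the variable $r$. A small linear
shear corrects this and keeps the topology of the sublevel sets. For
$\delta,\kappa\in(0,1)$, set
\[
\Psi z=(\theta+\delta^3p,\ p,\ r+\delta^2p),\qquad V=H\circ\Psi,\qquad
D_i=\Psi^{-1}(W_i),\qquad F=e^{\kappa(V-h)/\eps}.
\]
The map $\Psi$ is invertible and fixes every critical point of $H$. In
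particular, $x_s\notin\overline D_m$, so $S_\eps\cap D_m=\varnothing$ for small
$\eps$. Also, $V=h$ on $\partial D_i$.

\begin{lemma}[Lyapunov function]\label{lem:lyapunov}
The constants $\delta$, $\kappa$, and $A\ge1$ can be fixed so that, with
$\calB_i=B(x_i,A\sqrt\eps)$, the following holds for small $\eps$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $K_i\cup P_i\subset D_i$. Moreover, $F\le e^{-c/\eps}$ on $K_i$ and
$F\le\eps$ on $P_i$.
\item $\calL_\eps V\le-\eps$ and $\calL_\eps F\le0$ on
$(D_i\setminus\calB_i)\cap\{V\le h-A\eps\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $\delta\to0$, the map $\Psi$ tends to the identity. So for small
$\delta$, the compact set $\Psi K_i$ lies in $W_i$, which gives the claims for
$K_i$. Also, $k'=\Psi k$ satisfies $\ell\cdot k'>0$ and $k'\cdot\Hbb k'<0$.
Uniformly for $z\in P_i$, we have $\Psi z=z_\sigma+\sqrt\eps\,q\,(k'+o(1))$ as
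$\eps\downarrow0$. Hence $V(z)\le h-c\eps R^2$, and $\Lambda(\Psi z)$ has the
sign of $q$. Lemma~\ref{lem:linear} gives $\Psi z\in W_i$, and
$F(z)\le e^{-\kappa cR^2}\le\eps$.

(b) The sets $D_i$ lie in a compact set independent of $\delta$. On it, with
$g=\nabla U(\theta)$ and constants independent of $\delta$,
\begin{align*}
b\cdot\nabla V
&=\big(g+\calO(\delta^3|p|)\big)\cdot\big(p+\delta^3(\gamma r-g)\big)
+p\cdot(\gamma r-g)\\
&\qquad+(r+\delta^2p)\cdot\big(-\gamma p-\gamma r+\delta^2(\gamma r-g)\big)\\
&=-Q+\calO\big(\delta^2|r|(|g|+|p|+|r|)+\delta^3|p|^2+\delta^4|p||g|\big),
\end{align*}
where $Q=\delta^3|g|^2+\gamma\delta^2|p|^2+\gamma|r|^2$. The error is
$\calO(\sqrt\delta\,Q)$. Fix $\delta$ so small that (a) applies and
$b\cdot\nabla V\le-Q/2\le-c|\nabla H|^2$. We have
\[
\calL_\eps V=b\cdot\nabla V+\gamma\eps d,\qquad
\calL_\eps F=\frac{\kappa F}{\eps}
\big(\calL_\eps V+\gamma\kappa|\nabla_rV|^2\big),\qquad
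|\nabla_rV|\le2|\nabla H|.
\]
Fix $\kappa$ so small that
$\calL_\eps V+\gamma\kappa|\nabla_rV|^2\le-c|\nabla H|^2+\gamma\eps d$ on
$D_i$.

The only critical points of $H$ in $\overline D_i$ are $x_i$ and $z_\sigma$,
and they are non-degenerate. Hence, on $D_i$,
\[
|\nabla H(z)|\ge c\min\{|z-x_i|,|z-z_\sigma|\},\qquad
h-V(z)\le C|z-z_\sigma|^2 .
\]
On the set in (b), this gives $|\nabla H|^2\ge cA\eps$, with $c$ independent of
$A\ge1$. It remains to take $A$ large.
\end{proof}

The degeneracy of the noise enters near the minima only through the next lemma,
which is proved in Appendix~\ref{app:local}.

\begin{lemma}[Local estimates]\label{lem:local}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a constant $A'>A$ such that, with
$\calB_i'=B(x_i,A'\sqrt\eps)$, for all $z\in\overline\calB_i$ and all Borel
sets $E\subset\calB_i$,
\[
\Pbb_z\big(Z_1\in E,\ Z_t\in\calB_i'\text{ for all }t\le1\big)\ge c|E|^2 .
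\]
\item If $0\le\phi\le1$ and $\phi=0$ on $K_m$, then
$\displaystyle G\phi(x_m)\le\frac{C}{\pi_\eps(K_m)}\int_{K_m}G\phi\,d\pi_\eps$.
\end{enumerate}
\end{lemma}

\subsection{Intrawell Flatness}

Put $n=3dN+1$. For small $\eps$, both $|S_\eps\cap\calB_s|$ and $|\calB_m|/2$
are at least $\eps^n$.

\begin{proposition}[Flatness]\label{prop:flat}
Let $u:\R^{3d}\to[0,M]$ be a Borel function, with $M<\infty$, such that
\begin{equation}\label{eq:sub}
u(z)\le\E_z[u(Z_\zeta)+\zeta]
\end{equation}
for all $z\in D_i$ and all integrable stopping times $\zeta\le\tau_{D_i^c}$.
If $E\subset\calB_i$ is a Borel set with $|E|\ge\eps^n$, then
\[
u\le\sup_Eu+C\eps\,(T_\eps+M)\qquad\text{on }K_i\cup P_i,
\]
where $C$ does not depend on $u$, $M$, or $E$.
\end{proposition}

\begin{proof}
Let $a=\sup_{\overline\calB_i}u$.

\emph{Step 1: descent to the bottom.}
Let $z\in K_i\cup P_i$. Then $V(z)<h-A\eps$ by Lemma~\ref{lem:lyapunov}(a). Let
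$\zeta$ be the hitting time of $\overline\calB_i\cup\{V\ge h-A\eps\}$. The
process stays in $D_i$ up to time $\zeta$. By Lemma~\ref{lem:lyapunov}(b),
It\^o's formula applied to $V$ and to $F$ gives
\[
\E_z[\zeta]\le h/\eps,\qquad
\Pbb_z\big(Z_\zeta\notin\overline\calB_i\big)\le e^{\kappa A}F(z).
\]
Therefore \eqref{eq:sub} implies
\begin{equation}\label{eq:descent}
u(z)\le a+h/\eps+CMF(z),\qquad z\in K_i\cup P_i .
\end{equation}

\emph{Step 2: comparison with $E$.}
Since $\overline{\calB_i'}\subset K_i$, we have $u\le a+\Delta$ on
$\overline{\calB_i'}$, where $\Delta=h/\eps+CMe^{-c/\eps}$. Now let
$z\in\overline\calB_i$ and $\zeta=1\wedge\tau_{(\calB_i')^c}$. Then
$u(Z_\zeta)\le a+\Delta$. By Lemma~\ref{lem:local}(a), we have
$u(Z_\zeta)\le\sup_Eu$ with probability at least $c\eps^{2n}$. So
\eqref{eq:sub} gives
\[
u(z)\le1+a+\Delta-c\eps^{2n}\big(a-\sup_Eu\big).
\]
Taking the supremum over $z\in\overline\calB_i$, we get
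\[
a-\sup_Eu\le C\eps^{-2n}(1+\Delta)\le C\eps^{-2n-1}+C\eps M .
\]
Insert this into \eqref{eq:descent}. Since $F\le\eps$ on $K_i\cup P_i$, and
$T_\eps$ is exponentially large in $1/\eps$, the claim follows.
\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:EK}]
Let $0<\alpha\le\eps\,\Cur/\pi_\eps(\R^{3d})$, and set
\[
u_m=G\one_{K_m},\qquad u_s=G\one_{K_s},\qquad u_\infty=G\one_{K_\infty},
\qquad M=\sup u_m,\qquad M_s=\sup u_s .
\]
By Lemma~\ref{lem:markov}, $M=\sup_{K_m}u_m$ and $M_s=\sup_{K_s}u_s$, both are
finite, and $u_m$ and $u_s$ satisfy \eqref{eq:sub} in both wells. Since
$\tau_{D_m^c}\le\tau$, the function $M-u_m$ satisfies \eqref{eq:sub} in $D_m$.

\emph{Step 1 (the target well).}
Apply Proposition~\ref{prop:flat} with $i=s$ and $E=S_\eps\cap\calB_s$, where
$u_s$ and $u_m$ vanish. For $u_s$ we get $M_s\le C\eps(T_\eps+M_s)$. Together
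with the bound for $u_m$, this gives
\begin{equation}\label{eq:target}
M_s\le C\eps T_\eps,\qquad\qquad
u_m\le C\eps(T_\eps+M)\quad\text{on }P_s .
\end{equation}

\emph{Step 2 (the starting well).}
Let $a$ be a median of $u_m$ on $\calB_m$ for Lebesgue measure. Apply
Proposition~\ref{prop:flat} with $i=m$, first to $u_m$ with
$E=\calB_m\cap\{u_m\le a\}$, and then to $M-u_m$ with
$E=\calB_m\cap\{u_m\ge a\}$. We get $|u_m-a|\le C\eps(T_\eps+M)$ on
$K_m\cup P_m$. Since $M=\sup_{K_m}u_m$,
\begin{equation}\label{eq:start}
u_m=M+\calO\big(\eps(T_\eps+M)\big)\quad\text{on }K_m\cup P_m .
\end{equation}

\emph{Step 3 (the value of $M$).}
Use \eqref{eq:test} with $\phi=\one_{K_m}$ and the function $f$ of
Proposition~\ref{prop:saddle}, which vanishes on $K_s\supset S_\eps$. By the
choice of $\alpha$, we have $0\le\alpha\int u_mf\,d\pi_\eps\le\eps M\Cur$.
Hence, by Proposition~\ref{prop:saddle}, \eqref{eq:target}, and
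\eqref{eq:start},
\[
\frac{\pi_\eps(K_m)}{\Cur}
=\int u_m\,d\nu_m-\int u_m\,d\nu_s+\calO\big(\sqrt\eps R^3M\big)
=M+\calO\big(\sqrt\eps R^3(T_\eps+M)\big).
\]
With \eqref{eq:current}, this yields $M=[1+\calO(\sqrt\eps R^3)]T_\eps$. By
\eqref{eq:start}, the same holds for $u_m(x_m)$.

\emph{Step 4 (high energies).}
By Lemma~\ref{lem:local}(b), \eqref{eq:duality}, and \eqref{eq:laplace},
\[
u_\infty(x_m)\le\frac{C}{\pi_\eps(K_m)}\int_{K_m}u_\infty\,d\pi_\eps
=\frac{C}{\pi_\eps(K_m)}\int_{K_\infty}u_m\,d\pi_\eps\le C\eps M .
\]
Adding the three contributions gives
\[
\E_{x_m}\int_0^\tau e^{-\alpha t}\,dt=(u_m+u_s+u_\infty)(x_m)
=\big[1+\calO(\sqrt\eps R^3)\big]T_\eps,
\]
uniformly in $\alpha$. Let $\alpha\downarrow0$ at fixed $\eps$. By monotone
convergence, the left side tends to $\E_{x_m}[\tau]$.
\end{proof}

\section{Conclusion}\label{sec:conclude}

The Eyring--Kramers law for \eqref{eq:sde} follows from the duality identity, a
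source--sink test function, and one flatness estimate. Apart from the
finiteness of $\pi_\eps$ and non-explosion, the argument uses the potential
only near the sublevel set of the saddle. This is why it needs no growth
condition on the derivatives of $U$, no separate proof of recurrence, and no
analysis of higher critical points.

\appendix

\section{Time Reversal}\label{app:reversal}

\begin{proof}[Proof of Proposition~\ref{prop:duality}]
Fix $t>0$. For a path $(z_v)_{0\le v\le t}$, call
$(\Theta z_{t-v})_{0\le v\le t}$ its \emph{reversal}. We first show that the
path measure $\int\Pbb_z\,\pi_\eps(dz)$ on $[0,t]$ is invariant under reversal.

\emph{Step 1: the frictionless equation.}
The field $b_0=(p,\gamma r-\nabla U,-\gamma p)$ satisfies
$\operatorname{div}b_0=0$, $b_0\cdot\nabla H=0$, and
$b_0\circ\Theta=-\Theta b_0$. Consider
\begin{equation}\label{eq:free}
Z_v^0=z+\int_0^vb_0(Z^0_{v'})\,dv'+\big(0,0,\sqrt{2\gamma\eps}\,B_v\big).
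\end{equation}
For a fixed continuous path $B$, the function
$\widetilde Z=Z^0-(0,0,\sqrt{2\gamma\eps}\,B)$ solves a time-dependent ordinary
differential equation with a divergence-free field. Along it,
$\frac{d}{dv}H(\widetilde Z_v)=\gamma\sqrt{2\gamma\eps}\,p_v\cdot B_v$. Since
$|p|\le\sqrt{2H}$, there is no blow-up in either time direction. By Liouville's
theorem, $z\mapsto Z_t^0$ is a bijection that preserves Lebesgue measure. The
reversal of $Z^0$ solves \eqref{eq:free} with initial point $\Theta Z^0_t$ and
driving path $B_{t-v}-B_t$, which again has the Wiener law. Hence the path
measure of $Z^0$, with $z$ distributed according to Lebesgue measure, is
invariant under reversal.

\emph{Step 2: the friction.}
We have $b=b_0-(0,0,\gamma r)$, and It\^o's formula gives
\[
H(Z_t^0)-H(z)=\sqrt{2\gamma\eps}\int_0^tr_v\cdot dB_v+d\,\gamma\eps t .
\]
The Girsanov exponential that adds the drift $-\gamma r$ is therefore
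\[
\exp\!\left(\frac{H(z)-H(Z_t^0)}{2\eps}+\frac{d\,\gamma t}{2}
-\frac{\gamma}{4\eps}\int_0^t|r_v|^2\,dv\right).
\]
For fixed $z$, it is bounded on bounded time intervals. So it is a martingale,
and it is the density of the law of $Z$ with respect to that of $Z^0$. After
multiplication by $e^{-H(z)/\eps}$, it depends on the endpoints only through
$H(z)+H(Z_t^0)$, and it is invariant under reversal. This proves the claim.

\emph{Step 3: killing.}
Since $\Theta S_\eps=S_\eps$, the event
$\Gamma_t=\{Z_v\notin S_\eps\text{ for all }v\le t\}$ is invariant under
reversal. Thus
\[
\int\psi(z)\,\E_z[\phi(Z_t);\Gamma_t]\,\pi_\eps(dz)
=\int\phi(\Theta z)\,\E_z[\psi(\Theta Z_t);\Gamma_t]\,\pi_\eps(dz).
\]
Multiply by $e^{-\alpha t}$ and integrate in $t$. As
$\{t<\tau\}\subset\Gamma_t\subset\{t\le\tau\}$, this gives \eqref{eq:duality}.

Finally, $\check f=f\circ\Theta$ vanishes on $\overline S_\eps$, so Dynkin's
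formula gives $G(\alpha-\calL_\eps)\check f=\check f$. Take
$\psi=(\alpha-\calL_\eps^*)f$ in \eqref{eq:duality}. Then
$\psi\circ\Theta=(\alpha-\calL_\eps)\check f$, and \eqref{eq:test} follows
because $\Theta$ preserves $\pi_\eps$.
\end{proof}

\section{Local Estimates at the Minima}\label{app:local}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
\emph{Step 1: comparison with a Gaussian process.}
Use position, velocity, and acceleration as coordinates:
\[
\Upsilon(z)=\eps^{-1/2}\big(\theta-i,\ p,\ \gamma r-\nabla U(\theta)\big),
\qquad Y_t=\Upsilon(Z_t).
\]
The map $\sqrt\eps\,\Upsilon$ is a fixed diffeomorphism of $\R^{3d}$, with
Jacobian determinant $\gamma^d$, that sends $x_i$ to $0$. In particular,
$c|z-x_i|\le\sqrt\eps\,|\Upsilon(z)|\le C|z-x_i|$ near $x_i$. The process
$Y=(Y^1,Y^2,Y^3)$ solves
\[
dY^1=Y^2\,dt,\qquad dY^2=Y^3\,dt,\qquad
dY^3=\mathsf b_\eps(Y)\,dt+\sqrt{2\gamma^3}\,dB,
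\]
where $\mathsf b_\eps=-\eps^{-1/2}(\gamma^2(p+r)+\nabla^2U(\theta)p)$. On each
fixed ball in the new coordinates, $\mathsf b_\eps$ is bounded uniformly in
$\eps\le1$.

Let $X$ solve the same system without $\mathsf b_\eps$. Below, $X$ and $Y$
start at the same point $y$. The process $X$ is Gaussian, its law does not
depend on $\eps$, and the random part of $X_t$ is
$\sqrt{2\gamma^3}\int_0^t((t-v)^2/2,\ t-v,\ 1)\,dB_v$. The three integrands are
linearly independent, so the covariance is non-degenerate. By scaling, the
density of $X_t$ is at most $Ct^{-9d/2}$.

Let $t\le1$, and let $\Xi\ge0$ be a bounded measurable functional of paths on
$[0,t]$ that vanishes unless the path stays in a fixed ball. Then
\begin{equation}\label{eq:girsanov}
\big(\E\,\Xi(Y)\big)^2\le C\,\E\big[\Xi(X)^2\big],\qquad
\big(\E\,\Xi(X)\big)^2\le C\,\E\big[\Xi(Y)^2\big],
\end{equation}
with $C$ depending on the ball but not on $\eps$, $t$, or $y$. Indeed, we may
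cut off $\mathsf b_\eps$ smoothly outside the ball and so assume it is
uniformly bounded. The law of $Y$ then has a Girsanov density $\mathcal E$ with
respect to that of $X$, and $\E[\mathcal E^2]+\E[\mathcal E^{-1}]\le C$. Both
inequalities follow from Cauchy--Schwarz.

\emph{Step 2: proof of (a).}
Choose a constant $a$ such that $\Upsilon(\overline\calB_i)\subset B(0,a)$.
Gaussian conditioning gives $X_t=\mathsf C_ty+\mathsf D_tX_1+X_t'$ for
$t\le1$. Here $\mathsf C_t$ and $\mathsf D_t$ are bounded deterministic
matrices, and $X'$ is a continuous process independent of $X_1$ whose law does
not depend on $y$. So there is $a'$ such that, for $|y|\le a$ and given any
value of $X_1$ in $B(0,a)$, the path stays in $B(0,a')$ on $[0,1]$ with
probability at least $1/2$. The density of $X_1$ is bounded below on $B(0,a)$,
uniformly in $|y|\le a$. Hence
\[
\Pbb\Big(X_1\in\Upsilon(E),\ \sup_{t\le1}|X_t|<a'\Big)
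\ge c\,|\Upsilon(E)|\ge c\,|E| .
\]
Apply the second inequality in \eqref{eq:girsanov}, and choose $A'>A$ so that
$\Upsilon^{-1}(B(0,a'))\subset\calB_i'$.

\emph{Step 3: proof of (b).}
Take $i=m$. The set $\{|\Upsilon|\le1\}$ lies in $K_m$, and
$H\le U(m)+C\eps$ on it. Put $w=(G\phi)\circ\Upsilon^{-1}$ and
\[
I=\int_{|y|<1}w(y)\,dy,\qquad
\mathcal N=\sup_{|y|<1}(1-|y|)^{9d}\,w(y)\le1/\alpha .
\]
Fix $|y|<1$, and let $\rho=(1-|y|)/2$ and $t=\vartheta\rho^2$, with
$\vartheta\in(0,1)$ to be chosen. On the closure of $B(y,\rho)$ we have
$w\le\mathcal N\rho^{-9d}$. Let $\zeta$ be the exit time of $Y$ from this ball.
The coefficients of $Y$ are bounded on the unit ball, so
\[
\rho^2\,\Pbb(\zeta\le t)\le\E|Y_{t\wedge\zeta}-y|^2\le Ct,
\qquad\text{that is,}\qquad \Pbb(\zeta\le t)\le C\vartheta .
\]
Lemma~\ref{lem:markov}(b), the first inequality in \eqref{eq:girsanov}, and the
density bound for $X_t$ now give
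\begin{align*}
w(y)&\le\E[w(Y_\zeta);\zeta\le t]+\E[w(Y_t);t<\zeta]\\
&\le C\vartheta\,\mathcal N\rho^{-9d}
+C\Big(t^{-9d/2}\int_{B(y,\rho)}w^2\Big)^{1/2}
\le C\rho^{-9d}\Big(\vartheta\,\mathcal N+\vartheta^{-9d/4}\sqrt{\mathcal NI}\Big).
\end{align*}
Multiply by $(2\rho)^{9d}$ and take the supremum over $y$ to get
$\mathcal N\le C\vartheta\mathcal N+C\vartheta^{-9d/4}\sqrt{\mathcal NI}$. Fix
$\vartheta$ with $C\vartheta\le1/2$. Since $\mathcal N$ is finite,
$\mathcal N\le CI$. Returning to the original variables,
\[
G\phi(x_m)=w(0)\le CI
\le C\eps^{-3d/2}e^{U(m)/\eps}\int_{K_m}G\phi\,d\pi_\eps ,
\]
and \eqref{eq:laplace} completes the proof.
\end{proof}

\end{document}
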